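# Synchronization of Lorenz systems from sampled data: the exact threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Two Lorenz systems synchronize when the variable $x$ of one is continuously substituted into the other. We determine what happens when the substitution is made only every $h$ units of time. For a range of parameters containing the standard ones, all initial states synchronize if and only if $h\le h_*$, where $h_*$ is the root of an elementary equation. At the standard parameters $h_*\approx 0.00732$, about 57 times the sufficient value proved by Hayden, Olson and Titi. We also obtain the optimal error bound for every sampling schedule and the exact criterion for directed master-slave networks. Below $h_*$ we find the optimal amplification factor for observation noise. Above $h_*$, arbitrarily weak noise produces bursts of an explicit size along typical chaotic trajectories. The main tool is a sharp inequality: a solution cannot move away from a trajectory on the global attractor faster than the linearization at the origin allows.

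## 1 Introduction

Two systems are synchronized when an exchange of signals makes them follow the same motion. Pecora and Carroll [19] discovered that this is possible for chaotic systems, and the idea now appears in communications, control and weather prediction. In these applications the signal usually arrives as a sequence of samples. Between two samples the receiver runs freely and chaos separates it from the sender, so one needs to know how often to sample.

Dávila, Morante and Vallejo [8] present the replacement and master-slave techniques for the Lorenz system with a signal that is exact and available at all times. They prove replacement synchronization with a Lyapunov function that goes back to work such as [7]. Replacement at discrete times was proposed in [1, 21]. Hayden, Olson and Titi [13] proved that replacing $x$ every $h$ units of time works for small $h$. At the standard parameters their Corollary 2.6 allows $h$ up to about $0.000129$, the best explicit value for this scheme that we know of. Sufficient conditions for noisy or quantized samples are given in [2, 15, 18], and for general sampled-data observers in [14].

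Necessary conditions come from another direction. Every invariant set of the attractor must be transversally stable, and otherwise one expects the bursts known as *bubbling* [4, 5, 10]. For sampled coupling see [6], where the criterion has to be evaluated numerically.

In this paper we close the gap between the two kinds of conditions. The test at the origin alone is necessary and sufficient, for initial errors of any size and including the borderline case. The origin is known to be extremal in a different problem, that of the Lyapunov dimension [16]. Here we need it to be extremal for finite times and finite errors, and this requires a new estimate on the shape of the attractor.

Section 2 fixes the notation. Section 3 states the estimate on the attractor and derives the sharp separation inequality. Section 4 gives the exact conditions for replacement and master-slave synchronization, and Section 5 deals with noise. The Lyapunov functions that locate the attractor are treated in the appendix.

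## 2 The Lorenz System

The *drive* is a solution $(x,y,z)$ of the Lorenz equations [17]
$$
\dot x=\sigma(y-x),\qquad \dot y=(r-z)x-y,\qquad \dot z=xy-bz. \tag{1}
$$
Throughout the paper we assume
$$
\sigma>0,\qquad r>1,\qquad 1\le b\le 4,\qquad b\le\max\{2,2\sigma\}. \tag{H}
$$
The standard values $\sigma=10$, $r=28$, $b=8/3$ satisfy (H), and in the original convection model $b$ is always below $4$. The *global attractor* $\mathcal A$ is the compact set formed by the solutions that are bounded for all $t\in\mathbb R$.

A *response* $(X,Y,Z)$ also obeys (1), except that $X$ is corrected at certain instants. Whatever $X$ does, $U=Y^2+(Z-r)^2$ satisfies
$$
\dot U=-2Y^2-2bZ(Z-r)\le br^2-U .
$$
Hence $Y$ and $Z$ are bounded. Between corrections, $|X|$ decreases whenever it exceeds $\sup|Y|$. Our corrections replace $X$ by a bounded signal, or by a convex combination of that signal and the $X$ variables of several responses. Thus all trajectories below are bounded for $t\ge0$, uniformly for initial data in bounded sets.

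At the origin, the linearization of the first two equations has the matrix
$$
A=\begin{pmatrix}-\sigma&\sigma\\ r&-1\end{pmatrix}.
$$
Its eigenvalues are $\lambda>0$ and $-\mu=-(\lambda+\sigma+1)$, where $(\lambda+1)(\lambda+\sigma)=\sigma r$. The unstable eigenvector is $(s,1)$, with
$$
s=\frac{\sigma}{\lambda+\sigma}=\frac{\lambda+1}{r}.
$$
For $t>0$ the exponential
$$
e^{tA}=\begin{pmatrix}f(t)&\sigma a(t)/r\\ a(t)&g(t)\end{pmatrix}
$$
has positive entries, given by
$$
f(t)=\frac{(\lambda+1)e^{\lambda t}+(\lambda+\sigma)e^{-\mu t}}{\lambda+\mu},\qquad
a(t)=\frac{r(e^{\lambda t}-e^{-\mu t})}{\lambda+\mu},
$$
$$
g(t)=\frac{(\lambda+\sigma)e^{\lambda t}+(\lambda+1)e^{-\mu t}}{\lambda+\mu}.
$$
The function $g$ is strictly convex and tends to infinity, and it has $g(0)=1$ and $g'(0)=-1$. There is therefore a unique $h_*>0$ with
$$
g(h_*)=1, \tag{2}
$$
and for $h>0$ we have $g(h)\le1$ exactly when $h\le h_*$. For example, the standard parameters give
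$$
g(h)=1-h+\tfrac{281}{2}h^2-\tfrac{3361}{6}h^3+\tfrac{112841}{24}h^4-\cdots,\qquad 0.00731<h_*<0.00732 .
$$

Finally, along any solution $(p,q)$ of the linear system with matrix $A$, we have $\frac{d}{dt}(sq-p)=-\mu(sq-p)$. So $e^{tA}$ preserves the cone
$$
\mathcal C=\{(p,q):0\le p\le sq\}.
$$

## 3 Sensitive Dependence

### 3.1 The shape of the attractor

It is classical that $\mathcal A$ lies in a cylinder $y^2+(z-r)^2\le R^2$, where $R=r$ if $b\le2$ and $R=br/(2\sqrt{b-1})$ if $b>2$ [9, 11]. Finer numerical bounds at the standard parameters are in [12]. For $b>2$ the circular cylinder yields the upper bounds of this paper with $R$ in place of $r$, so it cannot yield the exact threshold. We need a cylinder whose boundary passes through the origin. Put
$$
B=\max\{b-2,0\},\qquad m=1+\frac{2B}{\lambda+1}.
$$

**Theorem 1.** *Every point of $\mathcal A$ satisfies*
$$
(z-r)^2+\frac{y^2}{m}\le r^2. \tag{3}
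$$

The new case is $b>2$. The proof is in the appendix.

### 3.2 Separation of trajectories

Write
$$
(\xi,\eta,\zeta)=(X-x,\;Y-y,\;Z-z),\qquad \rho=\sqrt{\eta^2+\zeta^2}.
$$
Subtracting two copies of (1) gives the exact equations
$$
\dot\xi=\sigma(\eta-\xi),\qquad
\dot\eta=(r-z)\xi-\eta-X\zeta,\qquad
\dot\zeta=y\xi+X\eta-b\zeta. \tag{4}
$$
As in the proof of continuous synchronization [7, 8], the terms containing $X$ cancel in the derivative of $\rho^2$:
$$
\tfrac12\tfrac{d}{dt}\rho^2=\xi\,[(r-z)\eta+y\zeta]-\rho^2-(b-1)\zeta^2. \tag{5}
$$
We compare $(|\xi|,\rho)$ with the linear system, in the manner of Kamke's theorem for cooperative systems [20]. The last term of (5) compensates for the fact that the cylinder (3) is not circular.

**Theorem 2.** *Let $(x,y,z)$ be a solution of (1) on $\mathcal A$, and let $(X,Y,Z)$ be any solution of (1). Suppose that $|\xi(0)|\le p_0$ and $\rho(0)\le q_0$, with $(p_0,q_0)\in\mathcal C$. Put $(p,q)(t)=e^{tA}(p_0,q_0)$. Then*
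$$
|\xi(t)|\le p(t),\qquad \rho(t)\le q(t)\qquad(t\ge0).
$$
*If $q_0>0$, both inequalities are strict for every $t>0$.*

*Proof.* Suppose first that $\rho>0$ at the instant considered. By (3), the Cauchy-Schwarz inequality and the identity $r(m-1)/2=B/s$,
$$
|(r-z)\eta+y\zeta|\le r\sqrt{\rho^2+(m-1)\zeta^2}\le r\rho+\frac{B\zeta^2}{s\rho}.
$$
Set $\alpha=B\zeta^2/\rho^2\in[0,B]$. Then (5) gives
$$
\dot\rho\le r|\xi|-\rho+\alpha\Big(\frac{|\xi|}{s}-\rho\Big)-(b-1-B)\frac{\zeta^2}{\rho}, \tag{6}
$$
where $b-1-B=\min\{b-1,1\}\ge0$.

The functions $|\xi|$ and $\rho$ are locally Lipschitz. At almost every instant with $\rho=0$ we have $\dot\rho=0$, so (6) holds there with $\alpha=0$ and without its last term. Also $\frac{d}{dt}|\xi|\le\sigma(\rho-|\xi|)$ almost everywhere.

Let $u=p-|\xi|$ and $w=q-\rho$. Since $p\le sq$ at all times, we obtain, almost everywhere,
$$
\dot u\ge\sigma(w-u),\qquad \dot w\ge\Big(r+\frac{\alpha}{s}\Big)u-(1+\alpha)w. \tag{7}
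$$
The sum $D$ of the negative parts of $u$ and $w$ therefore satisfies $\dot D\le(\sigma+r+B/s)D$, with $D(0)=0$. Gronwall's inequality gives $u,w\ge0$.

Now let $q_0>0$. By (7), the functions $e^{\sigma t}u$ and $e^{(1+B)t}w$ are nondecreasing. If one of $u,w$ vanishes at some $t_1>0$, it vanishes on $[0,t_1]$, and by (7) so does the other. On $(0,t_1)$ we then have
$$
|\xi|=p>0,\qquad \rho=q>0,\qquad \dot\rho=r|\xi|-\rho,
$$
and (5) becomes
$$
\xi\,[(r-z)\eta+y\zeta]=r|\xi|\rho+(b-1)\zeta^2. \tag{8}
$$

If $b>1$, then (6) forces $\zeta=0$. Now (8) gives $|r-z|=r$, and (3) gives $y=0$.

If $b=1$, then $m=1$, and (8) forces $G=y^2+(z-r)^2-r^2$ to vanish on the interval. In this case $\dot G+G=-y^2-z^2$, so $y=z=0$. Then (8) gives $|\eta|=\rho$, that is, $\zeta=0$.

In both cases $0=\dot y=(r-z)x$ shows that $x=0$, so $X=\xi$. The last equation of (4) reads $\dot\zeta=\xi\eta\ne0$, which contradicts $\zeta\equiv0$. ∎

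Neither bound can be improved. Take the drive at the origin and start the response at $\delta(p_0,q_0,0)$. As $\delta\to0$, the error divided by $\delta$ tends to $(p(t),q(t),0)$.

The hypothesis $b\ge1$ is also necessary for Theorem 2. If $b<1$, the solution $(0,0,e^{-bt})$, compared with the origin, has $\rho(t)>g(t)$ for small $t>0$.

## 4 Synchronization

We say that a scheme *synchronizes globally* if the errors tend to zero for all initial states of the drive and the responses, uniformly on bounded sets of initial states. The drive need not start on $\mathcal A$.

We shall use a standard fact. Let $\Psi$ be a continuous map of a Euclidean space, and let $S$ be a nonempty set whose forward orbit is bounded. Then
$$
\Omega=\bigcap_{n\ge0}\overline{\bigcup_{k\ge n}\Psi^k(S)}
$$
is nonempty and compact, it attracts $S$ uniformly, and $\Psi(\Omega)=\Omega$.

In our applications $\Psi$ advances the drive and the responses by one sampling period. Every point of $\Omega$ has a backward orbit in $\Omega$, so its drive component lies on $\mathcal A$. To prove global synchronization it is enough to show that the errors vanish on $\Omega$ for every bounded $S$. Continuous dependence then takes care of the times between samples.

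### 4.1 Replacement synchronization

Let $0=t_0<t_1<\cdots$ be the sampling times. At each of them we set
$$
X(t_n)=x(t_n),
$$
leave $Y$ and $Z$ unchanged, and let the response follow (1) until $t_{n+1}$. This is the scheme of [13].

To describe its failure we need a lower estimate. For $\nu>0$, let $A_\nu$ be the matrix $A$ with $r$ replaced by $\nu$, and let $(a_\nu(t),g_\nu(t))$ be the second row of $e^{tA_\nu}$. The matrix $A_\nu+(\sigma+1)I$ has positive entries, so its exponential series shows that $g_\nu(h)$ is strictly increasing in $\nu$. Moreover,
$$
g_1(h)=\frac{\sigma+e^{-(\sigma+1)h}}{\sigma+1}<1 .
$$
For each $h>h_*$ there is thus a unique $r_h\in(1,r)$ with
$$
g_{r_h}(h)=1.
$$

Suppose that $t_{n+1}=t_n+h$, that $Z\le r-\nu$ on $[t_n,t_{n+1}]$, and that $X(t_n),Y(t_n)\ge0$ after the correction. The pair $(X,Y)$ solves a linear system with positive off-diagonal coefficients, so it stays nonnegative. That system is the one with matrix $A_\nu$, plus the nonnegative forcing $(0,(r-\nu-Z)X)$. By variation of constants,
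$$
Y(t_{n+1})\ge a_\nu(h)X(t_n)+g_\nu(h)Y(t_n). \tag{9}
$$
By symmetry, the same statement holds for $(-X,-Y)$.

**Theorem 3.**

*(a) For every sampling schedule, every drive on $\mathcal A$ and every response,*
$$
\rho(t_n)\le\rho(0)\prod_{j=0}^{n-1}g(t_{j+1}-t_j). \tag{10}
$$
*For each schedule and each $n$, this factor is the smallest possible.*

*(b) For $t_n=nh$, replacement synchronizes globally if and only if $h\le h_*$.*

*(c) Let $t_n=nh$ with $h>h_*$, and let the drive rest at the origin. Then $\limsup_{t\to\infty}\zeta(t)\ge r-r_h$ for Lebesgue almost every $(Y(0),Z(0))$.*

*Proof.* (a) Apply Theorem 2 on each interval, with $(p_0,q_0)=(0,\rho(t_j))$. For optimality, take the drive at the origin and $(Y(0),Z(0))=(\delta,0)$. As $\delta\to0$, the ratio $Y(t_n)/\delta$ tends to the product in (10).

(b) Let $h\le h_*$, and let $\Psi$ advance $(x,y,z,Y,Z)$ by one period. Let $C$ be the maximum of $\rho$ on $\Omega$. A point where this maximum is attained is the image of a point of $\Omega$. If $C>0$, the strict inequality of Theorem 2, with $(p_0,q_0)=(0,C)$, gives $C<g(h)C\le C$. Hence $C=0$. The converse follows from (c).

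(c) Here $\zeta=Z$ and $X(t_n)=0$. If $\limsup Z<r-r_h$, choose $\nu\in(r_h,r)$ such that $Z\le r-\nu$ for large times. By (9),
$$
|Y(t_{n+1})|\ge g_\nu(h)|Y(t_n)|
$$
for large $n$, with $g_\nu(h)>1$. Since $Y$ is bounded, $Y(t_n)=0$ for some $n$.

For each $n$, the value $Y(t_n)$ is a real analytic function of $(Y(0),Z(0))\in\mathbb R^2$. Its derivative with respect to $Y(0)$ at the origin is $g(h)^n\neq0$, so its zero set has measure zero. The union of these sets over $n$ also has measure zero. ∎

As $h\to0$ we have $g(h)^{t/h}\to e^{-t}$, which is the decay rate of $\rho$ under the continuous replacement of [8]. Estimate (10) also allows gaps longer than $h_*$. For instance, suppose that the gaps are independent and identically distributed, with $\mathbb E\log g(t_1)<0$. The law of large numbers then shows that $\rho(t_n)\to0$ exponentially in $n$, almost surely.

### 4.2 Master-slave synchronization

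Now let the drive act as the master of $N$ slaves $(X_i,Y_i,Z_i)$. Each slave follows (1), except for the simultaneous corrections
$$
X_i\longmapsto\sum_{j=1}^N W_{ij}X_j+\Big(1-\sum_{j=1}^NW_{ij}\Big)x\qquad\text{at }t=nh. \tag{11}
$$
Here $W$ is any matrix with nonnegative entries and row sums at most $1$. It need not be symmetric, and a slave whose row sum is $1$ never receives the master's signal directly. Let $\theta\in[0,1]$ be the spectral radius of $W$.

**Theorem 4.** *The scheme (11) synchronizes globally if and only if*
$$
g(h)+\theta\,\big(f(h)-e^{-(\sigma+1)h}\big)\le1. \tag{12}
$$

*Proof.* Put $M=e^{hA}\operatorname{diag}(\theta,1)$. This nonnegative matrix has real eigenvalues, with sum $\theta f(h)+g(h)>0$ and product $\theta e^{-(\sigma+1)h}\in[0,1)$. The smaller eigenvalue thus lies in $[0,1)$. Condition (12) says that $\det(I-M)\ge0$, so it holds exactly when the larger eigenvalue is at most $1$.

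Let $\Psi$ advance the whole system from just before one correction to just before the next. A correction replaces the vector $(\xi_i)$ by $W(\xi_i)$ and does not change the $\rho_i$.

Assume (12). The matrix $M$ sends each $(p,1)$ with $0\le p\le s$ to a vector of $\mathcal C$ with positive entries. By the intermediate value theorem there is $p_*\in(0,s]$ such that
$$
M(p_*,1)=\Lambda\,(p_*,1),\qquad 0<\Lambda\le1.
$$

Number the slaves so that $W$ is block lower triangular, each diagonal block being irreducible or a $1\times1$ zero. We show by induction that the errors of each block vanish on $\Omega$. Let $J$ be the index set of a block, and suppose that the errors of all earlier blocks vanish on $\Omega$. The Perron-Frobenius theorem provides a positive vector $v$ with $W_{JJ}v\le\theta v$. Define
$$
C=\max_{\Omega}\ \max_{i\in J}\ \max\Big\{\frac{|\xi_i|}{p_*v_i},\ \frac{\rho_i}{v_i}\Big\}.
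$$
Start from any point of $\Omega$. After the correction, $|\xi_i|\le Cv_i\theta p_*$ and $\rho_i\le Cv_i$ for $i\in J$. If $C>0$, Theorem 2 shows that one period later
$$
|\xi_i|<C\Lambda p_*v_i,\qquad \rho_i<C\Lambda v_i .
$$
Since $\Psi(\Omega)=\Omega$, the maximum $C$ would not be attained. Hence $C=0$, which completes the induction.

If (12) fails, $M$ has an eigenvector $(p,q)$ with eigenvalue larger than $1$. Keep the master at the origin, and choose $v\ne0$ with $Wv=\theta v$. The vector with components $(pv_i,qv_i,0)$ is then an eigenvector of $D\Psi(0)$ with the same eigenvalue. The synchronized equilibrium is therefore unstable: there are initial errors tending to zero that reach a fixed size. By continuity they do so at times tending to infinity, which excludes uniform convergence. ∎

The size and shape of the network enter only through $\theta$. With one slave and $0<\theta<1$, the scheme (11) is the noise-free form of the 3DVAR filter in [15]. That paper assumes that $h$ and $\theta$ are sufficiently small, and (12) gives the exact region.

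## 5 Synchronization with noise

The obstruction in Theorem 3(c) uses a drive at rest, so one may doubt that it matters for a chaotic drive. Indeed, the noise-free experiments of Hayden reported in [13] show convergence for $h$ as large as $0.175$. We now prove that $h_*$ is the threshold for typical chaotic drives as soon as the samples carry errors. Take $t_n=nh$ and
$$
X(t_n)=x(t_n)+\varepsilon_n,\qquad |\varepsilon_n|\le\varepsilon,
$$
with arbitrary fixed initial data.

Say that a drive *returns to the origin* if $\liminf_{t\to\infty}|(x,y,z)(t)|=0$. At the standard parameters this is typical. Tucker [22] proved that (1) then has a singular-hyperbolic attractor containing the origin. Such an attractor is the support of a physical measure whose basin covers almost all of the basin of attraction [3]. Thus Lebesgue almost every drive in that basin returns to the origin. So does almost every drive on the attractor, with respect to the physical measure.

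**Theorem 5.**

*(a) Let $h<h_*$ and $\Gamma=a(h)/(1-g(h))$. For every drive on $\mathcal A$ and every noise sequence,*
$$
\rho(t_n)\le g(h)^n\rho(0)+\Gamma\varepsilon .
$$

*(b) In (a), suppose also that the drive returns to the origin and that the $\varepsilon_n=\pm\varepsilon$ are independent fair signs. Then, almost surely, $\limsup_n\rho(t_n)=\Gamma\varepsilon+O(\varepsilon^2)$ for small $\varepsilon$. The implied constant depends only on $\sigma$, $r$ and $h$.*

*(c) Let $h>h_*$, and let the drive return to the origin. Suppose that the $\varepsilon_n$ are independent and identically distributed, and take each sign with positive probability. Then, however small $\varepsilon$ is,*
$$
\limsup_{t\to\infty}\,(Z(t)-z(t))\ge r-r_h\qquad\text{almost surely.}
$$

*Proof.* (a) Put $q_n=g(h)^n\rho(0)+\Gamma\varepsilon$, so that $q_{n+1}=a(h)\varepsilon+g(h)q_n$. Since $(s,1)$ is the unstable eigenvector, $s\,a(h)+g(h)=e^{\lambda h}>1$. Hence $s\Gamma>1$, and $(\varepsilon,q_n)\in\mathcal C$. Theorem 2 now gives $\rho(t_n)\le q_n$ by induction.

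For the other two parts, choose $d>0$ such that the events $\varepsilon_0\ge d$ and $\varepsilon_0\le-d$ both have positive probability. We claim that almost surely, for every $\nu\in(0,r)$,
$$
\limsup_{t\to\infty}\zeta(t)<r-\nu\quad\Longrightarrow\quad
\limsup_{n\to\infty}\rho(t_n)\ge d\,a_\nu(h)\sum_{j\ge0}g_\nu(h)^j. \tag{13}
$$

Fix an integer $L>1/d$. The drive comes arbitrarily close to the equilibrium at the origin. So there are infinitely many disjoint windows $[t_n,t_{n+L}]$ on which $|x|,|y|,|z|\le1/L$, and they do not depend on the noise.

Call such a window *favorable* if $\varepsilon_n,\dots,\varepsilon_{n+L-1}$ all have modulus at least $d$ and the sign of $Y(t_n)$, counting zero as positive. The value $Y(t_n)$ depends only on $\varepsilon_0,\dots,\varepsilon_{n-1}$. Conditionally on the past, each window is therefore favorable with probability at least a positive constant depending on $L$. By the conditional Borel-Cantelli lemma, almost surely there are infinitely many favorable windows for every $L$.

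Suppose that the left side of (13) holds, and take $L$ with $1/L<r-\nu-\limsup\zeta$. On every sufficiently late window we have $Z\le r-\nu$. If the window is favorable, each corrected value of $X$ has the sign of $Y(t_n)$ and modulus at least $d-1/L$. Applying (9) $L$ times gives
$$
\rho(t_{n+L})\ge|Y(t_{n+L})|-\frac1L\ge\Big(d-\frac1L\Big)a_\nu(h)\sum_{j=0}^{L-1}g_\nu(h)^j-\frac1L .
$$
Letting $L\to\infty$ proves (13).

(b) By (a) and Theorem 2, $\limsup_t\rho(t)\le e^{\lambda h}\Gamma\varepsilon$. For small $\varepsilon$ we may thus apply (13) with $d=\varepsilon$ and $\nu=r-2e^{\lambda h}\Gamma\varepsilon$. It gives
$$
\limsup_n\rho(t_n)\ge\frac{\varepsilon\,a_\nu(h)}{1-g_\nu(h)}=\Gamma\varepsilon+O(\varepsilon^2),
$$
and the opposite bound is (a).

(c) Take $\nu=r_h$ in (13). The series diverges, whereas $\rho$ is bounded. So the left side of (13) almost surely fails. ∎

As an example, take the standard parameters and $h=0.1$, the value illustrated in [13]. The matrix $A_{3.6}$ has eigenvalues $2$ and $-13$, and
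$$
g_{3.6}(0.1)=\frac{12e^{0.2}+3e^{-1.3}}{15}>1 .
$$
Hence $r_h<3.6$. For a typical chaotic drive and arbitrarily weak noise as in (c), the error in $z$ almost surely exceeds $24$ at arbitrarily late times.

The theorem gives the size of these bursts but not their frequency, which may be very low. We also leave open the threshold for almost every drive without noise, and the threshold when $y$ is sampled instead of $x$.

## Appendix A. Lyapunov functions and the attractor

We prove Theorem 1. Fix a solution on $\mathcal A$, so that every polynomial in $x,y,z$ is bounded on $\mathbb R$. We use the following principle several times:

> If $V$ is bounded on $\mathbb R$ and $\dot V\le-kV$ with $k>0$, then $V\le0$.

It follows from $V(t)\le e^{-k(t-t')}V(t')$ by letting $t'\to-\infty$.

Put $T=z(2r-z)$ and $G=y^2-T$. The inequality (3) is the same as $y^2\le mT$. From (1),
$$
\dot G=-2y^2-2bz(z-r),\qquad \dot G+bG=(b-2)y^2-bz^2. \tag{14}
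$$
If $b\le2$, the principle gives $G\le0$ and we are done.

From now on $2<b\le\min\{4,2\sigma\}$, so $0<B\le2$. Write $\ell=\lambda+1$, and note that
$$
\ell=rs,\qquad m\ell=\ell+2B,\qquad \ell+\sigma-1=\sigma r/\ell .
$$

**Step 1: the classical parabolic bound** (see [11]). We have
$$
\tfrac{d}{dt}(x^2-2\sigma z)=-b(x^2-2\sigma z)-(2\sigma-b)x^2 .
$$
Hence $x^2\le2\sigma z$, and in particular $z\ge0$.

**Step 2: removing the positive term in (14).** The function $K=xy+(\sigma+1-b)z$ satisfies
$$
\dot K+bK=\sigma y^2+(r-z)x^2 .
$$
Let $V=G-(B/\sigma)K$. Up to scaling and a multiple of $(x^2-2\sigma z)^2$, this function belongs to the family (20) of [11]. By Step 1,
$$
\dot V+bV=-bz^2+\frac B\sigma(z-r)x^2\le(2B-b)z^2=(b-4)z^2\le0 .
$$
Therefore $G\le(B/\sigma)K$.

**Step 3: the lower half of the cylinder.** By the arithmetic-geometric mean inequality and Step 1,
$$
xy\le\frac{m\ell}{4\sigma}x^2+\frac{\sigma}{m\ell}y^2\le\Big(\frac\ell2+B\Big)z+\frac{\sigma}{m\ell}y^2 .
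$$
Since $\sigma+1-b=\sigma-1-B$, it follows that
$$
K\le\Big(\frac\ell2+\sigma-1\Big)z+\frac{\sigma}{m\ell}y^2\le\frac\sigma\ell\Big(rz+\frac{y^2}{m}\Big).
$$
Insert this in Step 2 and use $B/\ell=(m-1)/2$. The result is
$$
\frac{m+1}{m}\,y^2\le2T+(m-1)rz .
$$
We have $rz\le T$ when $z\le r$, and $T\le2rz$ always. Thus
$$
y^2\le mT\quad\text{if }z\le r,\qquad\qquad y^2\le2mrz\quad\text{on all of }\mathcal A. \tag{15}
$$

**Step 4: a second parabolic bound.** We claim that $x^2\le cz$, where $c=2mrs^2=2m\ell s$. If $c\ge2\sigma$, this follows from Step 1. Otherwise, the relations $c\ge(2\lambda+b)s$ and $\sigma=(\lambda+\sigma)s$ give
$$
0<2\sigma-c\le(2\sigma-b)s .
$$
By (15), $s^2y^2\le cz$, so $xy\le(x^2+cz)/(2s)$. Hence
$$
\begin{aligned}
\tfrac{d}{dt}(x^2-cz)&=(2\sigma-c)xy-2\sigma x^2+bcz\\
&\le\Big(\sigma-\frac b2\Big)(x^2+cz)-2\sigma x^2+bcz
=-\Big(\sigma+\frac b2\Big)(x^2-cz),
\end{aligned}
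$$
and the principle proves the claim.

**Step 5: the upper half of the cylinder.** Let $F=y^2-mT$, and suppose that $F(t_1)>0$. By (15), $z>r$ whenever $F>0$.

At such an instant, either $z\ge3r/2$ or $y^2>T\ge3r^2/4$. In both cases (14) gives $\dot G\le-3r^2/2$. Since $G$ is bounded, $F$ cannot be positive on all of $(-\infty,t_1]$. So there is $t_0<t_1$ with $F(t_0)=0$ and $F>0$ on $(t_0,t_1]$. In particular, $\dot F(t_0)\ge0$.

At $t_0$ we have $z\ge r$ and $T=y^2/m\ge0$. We may therefore write $z=r(1+\tau)$ with $0\le\tau\le1$, and then $y^2=mrz(1-\tau)$. By Step 4,
$$
xy\le m\ell z\sqrt{2(1-\tau)}\le m\ell z\,\frac{3-2\tau}{2}.
$$
Using $(m-1)\ell=2B$ and $B\le2$, we find at $t_0$
$$
\begin{aligned}
\tfrac12\dot F&=(m-1)(z-r)xy-y^2-mbz(z-r)\\
&\le mrz\,\big[B\tau(3-2\tau)-(1-\tau)-(B+2)\tau\big]\\
&=mrz\,\big[2B\tau(1-\tau)-1-\tau\big]\\
&\le-mrz\,\big[(1-2\tau)^2+\tau\big]<0 .
\end{aligned}
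$$
This contradiction shows that $F\le0$ on $\mathcal A$, which is Theorem 1. ∎
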